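\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\claim}[1]{\medskip\noindent{\it Claim #1.}}
\newcommand{\case}[1]{\medskip\noindent{\it Case #1.}}

\begin{document}
\title{Long cycles in 3-connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yu and Zhang proved that a 3-connected cubic graph of order $n$ has a cycle of length at least $n^{0.8}$, and suggested that the exponent might be raised to $\log_54\approx0.8614$. We raise it to $25/29\approx0.8621$. The proof keeps the weight of a suppressed vertex on the edge that replaces it, and bounds the average weight of two cycles rather than the weight of each.
\end{abstract}

\section{Introduction}

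A 3-connected cubic graph need not be Hamiltonian, even when it is planar \cite{tutte}. One therefore asks how small its \emph{circumference}, the largest length of a cycle, can be in terms of its order $n$.

A logarithmic lower bound is due to Barnette \cite{barnette}. Bondy and Simonovits \cite{bondy} obtained $\exp(\Omega(\sqrt{\log n}))$, and gave examples with circumference $\Theta(n^{\log_98})$, where $\log_98\approx0.946$. The first polynomial bound, with exponent $0.694$, was found by Jackson \cite{jackson}. Bilinski, Jackson, Ma and Yu \cite{bilinski} reached $0.753$, and Liu, Yu and Zhang \cite{lyz} reached $0.8$, which is the best published exponent that we know of. They proposed $\log_54$ as a next target. We prove slightly more.

\begin{theo}\label{main}
Let $r=25/29>\log_54$. Let $G$ be a cubic graph, and let $w$ assign non-negative integers to its vertices.
\begin{itemize}
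\item[$(a)$] If $G$ is 3-connected, then each vertex lies on a cycle $C$ with $w(C)\ge w(G)^r$. In particular, $G$ has circumference at least $|G|^r$.
\item[$(b)$] If $G$ is 2-connected and $e,f$ are distinct edges that are separated by every 2-edge cut, then $e,f$ lie on a cycle $C$ with $w(C)\ge w(G)^r/40$.
\end{itemize}
\end{theo}

Part (b) is the setting of \cite[Theorem 1.1]{lyz}, where the exponent is $0.8$ and the constant is $1$ for adjacent edges and about $0.922$ otherwise. With our exponent a constant below $1$ is unavoidable even for adjacent edges; see Section 5.

As in \cite{lyz}, we argue by weighted induction, contracting sides of 3-edge cuts and deleting edges next to a prescribed edge. Edge weights were used for this problem in \cite{bilinski}. Our induction carries both vertex and edge weights, combines them in one $\ell_p$-norm, and records three numbers for a contracted set, one for each way of crossing it. The statement that we prove by induction is Theorem~\ref{tech} below. Section 2 contains the lemmas, Sections 3 and 4 the induction steps, and Section 5 the deduction of Theorem~\ref{main}.

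We now fix notation. Throughout,
\[
p=1/r=1.16,\qquad q=p/(p-1)=7.25,\qquad \lambda=0.58,\qquad \delta=0.055,\qquad c=0.85,
\]
and $\|\cdot\|$ is the $\ell_p$-norm. By H\"older's inequality, every non-negative vector $z$ has a \emph{dual vector} $y\ge0$ with $\|y\|_q=1$ and $y\cdot z=\|z\|$. Define the symmetric function $\varphi$ by
\[
\varphi(t_1,t_2,t_3)=\tfrac12(t_1+t_2)+\delta(t_3-t_2)\qquad\text{for }t_1\le t_2\le t_3 .
\]
An edge cut is \emph{nontrivial} if each side has at least two vertices. A 3-connected cubic graph without a nontrivial 3-edge cut is \emph{irreducible}. The graph $G\ominus e$ arises from $G$ by deleting $e$ and suppressing its ends, which creates two \emph{new} edges.

A \emph{rooted graph} is a 3-connected cubic graph with a root $o$, whose neighbours are labelled $a_1,a_2,a_3$, and with non-negative real weights $\tau(e)$ on edges and $x(v,e)$ on incident vertex--edge pairs. We require $\tau(e)=x(o,e)=0$ for the edges $e$ at $o$. The weight of a cycle is the sum of $\tau(e)+x(u,e)+x(v,e)$ over its edges $e=uv$. Let $F_{ij}$ be the largest weight of a cycle containing the path $a_ioa_j$.

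The \emph{pair sums} of a vertex $v$ are the three numbers $x(v,e)+x(v,e')$ with $e\ne e'$. The \emph{value} $\varphi(v)$ of $v$ is $\varphi$ of its pair sums, and the value of an edge $e$ is $\lambda\tau(e)$. Let $N$ be the norm of the vector of all vertex and edge values. We call $a_1$ \emph{clean} if $x(a_1,\cdot)=0$ and at most one edge at $a_1$ has $\tau>0$.

\begin{theo}\label{tech}
Every rooted graph has the following properties.
\begin{itemize}
\item[$(a)$] There are cycles $C_2\supseteq a_1oa_2$ and $C_3\supseteq a_1oa_3$, each containing both $a_2$ and $a_3$, whose average weight is at least $cN$.
\item[$(b)$] If $a_1$ is clean and $oa_1$ is in no nontrivial 3-edge cut, then $(F_{12}+F_{13})/2\ge N$.
\item[$(c)$] $\varphi(F_{12},F_{13},F_{23})\ge N$.
\end{itemize}
\end{theo}

\section{Useful lemmas}

We begin with structural facts. In a rooted graph, $v_1,v_2$ always denote the neighbours of $a_1$ other than $o$.

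\begin{lem}\label{delete}
Let $G$ be irreducible with $|G|\ge6$, and let $e\in E(G)$. Then $G$ has no triangle, $G\ominus e$ is 3-connected, and no nontrivial 3-edge cut of $G\ominus e$ contains a new edge.
\end{lem}
\begin{proof}
A triangle would be a side of a nontrivial 3-edge cut. Given a cut of $G\ominus e$, put each end of $e$ on the side of one of its two other neighbours. The resulting cut of $G$ has the same size, apart possibly from $e$. So a cut of size at most 2 would give a nontrivial 3-edge cut of $G$. If the given cut contains a new edge, the corresponding end of $e$ may go on either side, and we can keep $e$ out of the cut. This proves the last assertion.
\end{proof}

The next lemma restates \cite[Lemma 2.3]{lyz}.

\begin{lem}[Liu, Yu and Zhang]\label{lyzlem}
Let $G$ be a 3-connected cubic graph, $u$ a vertex with neighbours $u_1,u_2,u_3$, and $f$ an edge not incident with $u$. Suppose that at least four edges leave every vertex set $X$ with $|X|\ge2$ that contains exactly one of $u_1,u_2$ and avoids $u$, $u_3$ and at least one end of $f$. Then some cycle contains $f$, $uu_3$, $u_1$ and $u_2$.
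\end{lem}

\begin{lem}\label{four}
An irreducible rooted graph $G$ with $|G|\ge6$ has cycles $C_2\supseteq a_1oa_2$ and $C_3\supseteq a_1oa_3$, each containing $a_2,a_3,v_1,v_2$, such that one uses $a_1v_1$ and the other uses $a_1v_2$.
\end{lem}
\begin{proof}
Call $(i,j)\in\{1,2\}\times\{2,3\}$ good if some cycle contains $v_ia_1oa_j$ and all of $a_2,a_3,v_1,v_2$. Given $j$, apply Lemma~\ref{lyzlem} to $G\ominus oa_{5-j}$, with $u=a_1$, $u_3=a_j$, and $f$ the edge replacing $a_{5-j}$. Its hypothesis holds because each such $X$ defines a nontrivial cut of the same size in $G$. So every $j$ is in a good pair. Exchanging the roles of $o$ and $a_1$ shows that every $i$ is in a good pair. Hence two good pairs differ in both coordinates.
\end{proof}

Let $X$ be the side of a nontrivial 3-edge cut that avoids $o$. Contracting $X$ gives a 3-connected cubic graph $G/X$. Contracting the other side gives a 3-connected cubic graph $G_X$, which we root at the contracted vertex. We give $G_X$ the weights $x(v,\cdot)$ for $v\in X$ and $\tau(e)$ for $e$ inside $X$. All other weights go to $G/X$.

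\begin{lem}\label{contract}
Weights can be chosen at the contracted vertex of $G/X$ so that its pair sums are the corresponding numbers $F_{ij}(G_X)$. Every cycle of $G/X$ then extends to a cycle of $G$ of the same weight. If Theorem~\ref{tech}$(c)$ holds for $G_X$, then $N(G/X)\ge N(G)$.
\end{lem}
\begin{proof}
For the weights to be non-negative, we need the triangle inequality for the numbers $F_{ij}$ of a rooted graph. Delete $o$ from a cycle attaining $F_{23}$ to get a path $P$, and join $a_1$ to $P$ by a shortest path avoiding $o$. This yields an $a_1$--$a_2$ path and an $a_1$--$a_3$ path that together cover $P$, so $F_{23}\le F_{12}+F_{13}$. The other assertions follow from the definitions.
\end{proof}

We turn to inequalities. We will use
\begin{equation}\label{consts}
2^r<1.8177,\quad 2^r\lambda<1+\delta,\quad (2-2^r)\lambda>0.105,\quad
\|(\lambda,\tfrac12)\|<1,\quad \|(\lambda,1+\delta)\|<\tfrac32 .
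\end{equation}
The function $\psi(t)=(1-t^p)^r$ is concave on $[0,1]$. So for $\eta\ge0$, a lower bound on $bt+\eta\psi(t)$ over an interval need only be checked at the two ends. The following values, rounded down, suffice for all such checks.
{\small\[
\begin{array}{c|ccccccccccc}
t&.2&.25&.35&.42&.5&.55&2/3&.79&.8&.85&.9\\\hline
\psi(t)&.8652&.8247&.7390&.6755&.5996&.5503&.4295&.2914&.2796&.2190&.1550
\end{array}
\]}%
For example,
\begin{equation}\label{large}
t+0.78\,\psi(t)\ge1\qquad\text{for }2/3\le t\le1 .
\end{equation}

Suppose that a vertex $v\ne o$ is \emph{entered} along an edge $e$, and let $e',e''$ be its other edges. Put
\begin{align*}
g&=\tau(e)+x(v,e)+\min\{x(v,e'),x(v,e'')\},& k&=|x(v,e')-x(v,e'')|,\\
d&=x(v,e')+x(v,e''),& m&=\varphi(v)+\lambda\tau(e).
\end{align*}
A cycle using $e$ collects $g$ or $g+k$ from these weights, and a cycle through $v$ avoiding $e$ collects $d$.

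\begin{lem}\label{local}
If $E,Q,R\ge0$ and
\[
y\le\min\Big\{E+R,\ 2(Q+R),\ \frac{E+R+\min\{Q,R\}}{1+\delta},\ \frac E\lambda\Big\},
\]
then $Eg+Qk+Rd\ge ym$. If $\tau(e)=0$, then $E/\lambda$ may be replaced by $2E$.
\end{lem}
\begin{proof}
In decreasing order, the three weights $x(v,\cdot)$ form a non-negative combination of $(1,1,1)$, $(1,1,0)$ and $(1,0,0)$. Once the order is fixed, $g,k,d,m$ are linear in the weights. The first vector contributes $(g,k,d;m)=(2,0,2;2)$. The second contributes $(1,0,2;1+\delta)$ or $(1,1,1;1+\delta)$, and the third $(1,0,0;\frac12)$ or $(0,1,1;\frac12)$. A unit of $\tau(e)$ contributes $(1,0,0;\lambda)$. The inequality holds for each of these.
\end{proof}

We can always make $a_1$ clean. Put $x_0=x(a_1,oa_1)$ and $P_i=x(a_1,a_1v_i)+\tau(a_1v_i)$, say with $P_1\ge P_2$. Let
\[
g_0=x_0+P_2,\qquad k_0=P_1-P_2,\qquad h_0=\max\{P_2-x_0,0\}\le g_0 .
\]
\emph{Cleaning} $a_1$ means setting $x(a_1,\cdot)=0$, $\tau(a_1v_1)=k_0$ and $\tau(a_1v_2)=0$. This lowers the weight of every cycle through $oa_1$ by exactly $g_0$.

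\begin{lem}\label{clean}
Let $\zeta$ be the norm of the values other than those of $a_1$ and its edges. After cleaning, $N=\|(\lambda k_0,\zeta)\|$. Before cleaning, $N\le\|(g_0+\lambda k_0+\delta h_0,\zeta)\|$.
\end{lem}
\begin{proof}
The first assertion is clear. Checking the three vectors of the preceding proof gives
\[
\varphi(a_1)\le(1-\delta)x_0+\tfrac{1+\delta}2\big(x(a_1,a_1v_1)+x(a_1,a_1v_2)\big).
\]
Let $(y,s_1,s_2)$ be dual to the values of $a_1,a_1v_1,a_1v_2$, and put $A_i=\max\{\lambda s_i,\frac{1+\delta}2y\}$. Since $\frac{1+\delta}2\le\lambda$ and any two dual coordinates sum to at most $2^r$, we have $A_i\le\lambda$ and $A_1+A_2\le1+\delta$. So the norm of these three values is at most
\[
(1-\delta)x_0+A_1P_1+A_2P_2\le(1-\delta)x_0+\lambda k_0+(1+\delta)P_2\le g_0+\lambda k_0+\delta h_0 .\qedhere
\]
\end{proof}

For the rest of this section, $a_1$ is clean and $\{i,j\}=\{1,2\}$. Let $g_i,k_i,d_i,m_i$ refer to $v_i$, entered along $a_1v_i$. Put
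\[
\nu=\|(m_1,m_2)\|,\qquad S=\tfrac12(g_1+d_1+g_2+d_2),\qquad
\sigma_i=g_i+\tfrac12k_i+\tfrac12d_j,\qquad \sigma=\max\{\sigma_1,\sigma_2\}.
\]
Let $\rho$ be the norm of the values other than those of $v_1,v_2,a_1v_1,a_1v_2$. Then $N\le\|(\nu,\rho)\|$.

\begin{lem}\label{two}
$\max\{S,\sigma\}\ge\nu$.
\end{lem}
\begin{proof}
Let $(y_1,y_2)$ be dual to $(m_1,m_2)$. Put $\lambda_i=\lambda$ if $\tau(a_1v_i)>0$, and $\lambda_i=\frac12$ otherwise. At most one $\lambda_i$ equals $\lambda$. By \eqref{consts} and H\"older's inequality, some $\theta$ satisfies
\[
\max\{\lambda_1y_1-\tfrac12,\ (1+\delta)y_1-1\}\le\theta\le\min\{\tfrac12-\lambda_2y_2,\ 1-(1+\delta)y_2\}.
\]
Take $|\theta|$ minimal, so that $|\theta|\le0.08$. By symmetry assume $\theta\ge0$. In $(1-2\theta)S+2\theta\sigma_1$, the coefficients $(E,Q,R)$ are $(\frac12+\theta,\theta,\frac12-\theta)$ at $v_1$ and $(\frac12-\theta,0,\frac12)$ at $v_2$. By Lemma~\ref{local}, this combination is at least $y_1m_1+y_2m_2=\nu$.
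\end{proof}

Now assume also that $G$ is irreducible and $|G|\ge6$. Let $G_i=G\ominus a_1v_j$, rooted at $o$, with $v_i$ in the role of $a_1$. Set $\tau(ov_i)=0$. On the edge replacing $v_j$, let $\tau$ be $d_j$ plus the $\tau$-weights of the two merged edges. Keep the other weights, and then clean $v_i$. As $G$ has no triangle, the edge replacing $v_j$ meets neither $o$ nor $v_i$. A cycle of $G_i$ through $ov_i$ gives a cycle of $G$ through $oa_1v_i$ whose weight is larger by
\[
\gamma_i=\tau(a_1v_i)+x(v_i,a_1v_i)+\min_e\big(x(v_i,e)+\tau(e)\big),
\]
where $e$ ranges over the two other edges at $v_i$. For $\kappa\in\{1,c\}$, put
\[
M_\kappa=\max_i\big(\gamma_i+\kappa N(G_i)\big).
\]

\begin{lem}\label{step}
Let $\pi_i,\alpha_i,\beta_i,\eta_i\ge0$ with $\pi_1+\pi_2=1$. Suppose that, for both values of $i$,
\begin{equation}\label{cond}
\begin{gathered}
(\alpha_i/\lambda)^q+(\beta_j/\lambda)^q+\eta_i^q\le\kappa^q,\qquad
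\alpha_i\le\min\{\tfrac12,1-\lambda\eta_i\},\\
\pi_i\big((1+\delta)\eta_i-1\big)\le0.105\,\pi_j\eta_j .
\end{gathered}
\end{equation}
Put $L=\sum_i\pi_i(g_i+\alpha_ik_i+\beta_jd_j)$. Then $M_\kappa\ge L+(\pi_1\eta_1+\pi_2\eta_2)\rho$.
\end{lem}
\begin{proof}
Let $s$ be dual to the vector defining $\rho$. Fix $i$, let $e,f$ be the edges at $v_i$ other than $a_1v_i$, and put $t_i=\|(s_e,s_f)\|_q\le1$. Put
\[
P_e=\tau(e)+x(v_i,e)-\min\{x(v_i,e),x(v_i,f)\},
\]
and define $P_f$ likewise. Then $\gamma_i=g_i+\min\{P_e,P_f\}$, and cleaning leaves the weight $|P_e-P_f|$ on one edge at $v_i$.

We bound $\kappa N(G_i)$ by H\"older's inequality. Give the value of that edge the coefficient $B=\|(\alpha_i/\lambda,\eta_it_i)\|_q$. Give the edge replacing $v_j$ the coefficient $\|(\beta_j/\lambda,\eta_it_j)\|_q$. Give each unchanged value its coefficient in $\eta_is$. These coefficients have $\ell_q$-norm at most $\kappa$. Moreover,
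\[
\min\{P_e,P_f\}+\lambda B|P_e-P_f|\ge A_eP_e+A_fP_f\ge\alpha_ik_i+A_e\tau(e)+A_f\tau(f)
\]
whenever $A_e,A_f\in[\alpha_i,\lambda B]$ and $A_e+A_f\le1$.

Start with $A_e=\max\{\alpha_i,\lambda\eta_is_e\}$ and $A_f=\max\{\alpha_i,\lambda\eta_is_f\}$. If their sum is at most 1, put $\epsilon_e=\epsilon_f=0$. Otherwise \eqref{cond} shows that they equal $\lambda\eta_is_e$ and $\lambda\eta_is_f$, and their sum exceeds 1 by at most
\[
2^r\lambda\eta_it_i-1\le\big((1+\delta)\eta_i-1\big)t_i .
\]
Since $\lambda(2t_i-s_e-s_f)\ge0.105\,t_i$, the last condition in \eqref{cond} lets us split this excess into $\epsilon_e,\epsilon_f\ge0$ with
\begin{equation}\label{pay}
\pi_i\epsilon_e\le\pi_j\lambda\eta_j(t_i-s_e),\qquad \pi_i\epsilon_f\le\pi_j\lambda\eta_j(t_i-s_f).
\end{equation}
Decrease $A_e,A_f$ by $\epsilon_e,\epsilon_f$. They now sum to 1, so each is at least $1-\lambda\eta_i\ge\alpha_i$.

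In both cases, writing $e',f'$ for the edges at $v_j$ other than $a_1v_j$, we obtain
\begin{align*}
\gamma_i+\kappa N(G_i)\ge{}& g_i+\alpha_ik_i+\beta_jd_j+\eta_i\rho-\epsilon_e\tau(e)-\epsilon_f\tau(f)\\
&+\lambda\eta_i(t_j-s_{e'})\tau(e')+\lambda\eta_i(t_j-s_{f'})\tau(f').
\end{align*}
Multiply by $\pi_i$ and sum over $i$. By \eqref{pay}, the displayed $\tau$-terms have a non-negative total.
\end{proof}

\begin{lem}\label{table}
There are numbers $L,L'$ and a pair $(b,b')\in\{(0.786,0.937),(0.803,0.917)\}$, depending only on the $g_i,k_i,d_i,m_i$, such that the following hold.
\begin{itemize}
\item[$(i)$] $L\ge b\nu$ and $(S+L')/2\ge b'\nu$.
\item[$(ii)$] $M_1\ge\max\{L,L'\}+0.982\rho$ and $M_c\ge\max\{L,L'\}+0.79\rho$.
\item[$(iii)$] Suppose $\|(\nu,\rho)\|=1$. If $\nu\le0.2$ then $M_1\ge1$, and if $\nu\le0.5$ then $M_c\ge c$.
\item[$(iv)$] $M_1\ge\sigma+0.8\rho$.
\end{itemize}
\end{lem}
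\begin{proof}
Assume $m_1\ge m_2$. Each row below satisfies \eqref{cond} for both values of $\kappa$.
{\small\[
\begin{array}{c|cc|cc|cc|cc|cc|cc}
&&&&&&&\multicolumn{2}{c|}{\kappa=1}&\multicolumn{2}{c|}{\kappa=c}&&\\
\text{row}&\pi_1&\pi_2&\alpha_1&\alpha_2&\beta_1&\beta_2&\eta_1&\eta_2&\eta_1&\eta_2&y_1&y_2\\\hline
1&.54&.46&.32&.25&.43&.43&.9813&.9830&.7894&.7960&.7378&.6922\\
2&.52&.48&.30&.29&.45&.40&.9891&.9753&.8173&.7642&.8680&.8440\\
3&.65&.35&.39&.15&.44&.39&.9836&.9801&.7982&.7849&.8040&.6034\\
4&.70&.30&.41&.20&.45&.20&.9883&.9763&.8147&.7687&.9175&.6896
\end{array}
\]}%
If $m_2\ge m_1/2$, let $L,L'$ be the sums of Lemma~\ref{step} for rows 1 and 2, and take the first pair $(b,b')$. Otherwise use rows 3 and 4 and the second pair. In every row, $\pi_1\eta_1+\pi_2\eta_2$ is at least $0.982$ for $\kappa=1$ and at least $0.79$ for $\kappa=c$. This gives (ii).

The coefficients $(E,Q,R)$ at $v_i$ are $(\pi_i,\pi_i\alpha_i,\pi_j\beta_i)$ in $L$, and $\frac12(\frac12+\pi_i,\pi_i\alpha_i,\frac12+\pi_j\beta_i)$ in $(S+L')/2$. By Lemma~\ref{local}, each of these two expressions is at least $y_1m_1+y_2m_2$, with $y_1,y_2$ from its row. By convexity of the norm, it suffices to compare this with $b\nu$ or $b'\nu$ at the two ends of the range of $m_2/m_1$. Using $\|(1,0)\|=1$, $\|(1,\frac12)\|<1.3756$ and $\|(1,1)\|<1.8177$, we obtain (i).

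In (iii) we have $t:=\kappa\nu^{p-1}<0.78<b$. Take the row defining $L$, multiply its $\alpha_i,\beta_i$ by $t/b$, and put $\eta_1=\eta_2=\kappa\rho^{p-1}$. Rows 1 and 3 satisfy $(\alpha_i/\lambda)^q+(\beta_j/\lambda)^q<0.14<b^q$, $\alpha_i\le1-\lambda$ and $\delta\pi_i\le0.105\,\pi_j$. Since $t^q+\eta_i^q=\kappa^q$, the new parameters satisfy \eqref{cond}. Hence
\[
M_\kappa\ge(t/b)L+\kappa\rho^p\ge\kappa(\nu^p+\rho^p)=\kappa .
\]
For (iv), take $\alpha_i=\beta_i=\frac12$, $\eta_i=0.8$, and $(\pi_1,\pi_2)=(1,0)$ or $(0,1)$.
\end{proof}

\section{Cycles through all neighbours of the root}

This section contains the induction step for Theorem~\ref{tech}(a).

\begin{lem}\label{parta}
If Theorem~\ref{tech} holds for all orders less than $n$, then part $(a)$ holds for order $n$.
\end{lem}
\begin{proof}
Let $G$ be a rooted graph of order $n$. Let $J$ be the largest average weight of two cycles of the kind described in (a). Each case below also shows that such cycles exist.

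\claim{1} We may assume that $G$ is irreducible.

Let $X$ be the side of a nontrivial 3-edge cut that avoids $o$. Since $G/X$ is simple, $X$ contains at most one neighbour of $o$. If $a_2,a_3\notin X$, apply Lemma~\ref{contract} and then (a) to $G/X$.

Suppose that $a_2\in X$, the case of $a_3$ being symmetric, and let the cut be $\{oa_2,e,f\}$. Apply (a) to $G/X$ with zero weights at the contracted vertex. Then $C_2$ crosses the cut in $oa_2$ and, say, $e$, while $C_3$ crosses it in $e$ and $f$. Now apply (a) to $G_X$ with $e$ in the role of $oa_1$. Its two cycles cross the cut in these same two pairs, and both contain $a_2$. Joining corresponding cycles gives $J\ge cN(G/X)+cN(G_X)\ge cN$.

\claim{2} We may assume that $n\ge6$.

In $K_4$, take the two Hamilton cycles through $oa_1$. They use two different pairs of edges at each vertex, and together they cover all edges. The average of two different pair sums of $v$ is at least $\varphi(v)/(1+\delta)\ge c\varphi(v)$, and $\frac12\ge c\lambda$. So $J$ is at least $c$ times the sum of all values.

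\medskip
Cleaning $a_1$ lowers the weight of each relevant cycle by $g_0$. By Lemma~\ref{clean}, it lowers $cN$ by at most $c(1+\delta)g_0\le g_0$. So we may assume that $a_1$ is clean. Applying (a) to $G_1$ and $G_2$ gives $J\ge M_c$, and Lemma~\ref{four} gives $J\ge S$.

We may assume $N>0$ and scale so that $\|(\nu,\rho)\|=1$. It suffices to show that $J\ge c$. For $\nu\le0.5$ this is Lemma~\ref{table}(iii). Parts (i) and (ii) of that lemma give
\[
J\ge b\nu+0.79\rho,\qquad J\ge\tfrac12(S+M_c)\ge b'\nu+0.395\rho .
\]
As $\rho=\psi(\nu)$, the following checks finish the proof for both pairs $(b,b')$. Here and below, the values at the ends are rounded down.
\[
\begin{array}{l|c|c}
\text{lower bound}&\text{range of }\nu&\text{values at the ends}\\\hline
0.786\nu+0.79\rho&[0.5,0.79]&0.866,\ 0.851\\
0.937\nu+0.395\rho&[0.79,1]&0.855,\ 0.937\\\hline
0.803\nu+0.79\rho&[0.5,0.85]&0.875,\ 0.855\\
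0.917\nu+0.395\rho&[0.85,1]&0.865,\ 0.917
\end{array}
\]
\end{proof}

\section{Cycles through the root}

We now give the induction steps for parts (b) and (c) of Theorem~\ref{tech}, in which no constant factor may be lost.

\begin{lem}\label{partb}
If Theorem~\ref{tech} holds for all orders less than $n$, then part $(b)$ holds for order $n$.
\end{lem}
\begin{proof}
Let $G$ have order $n$ and satisfy the hypotheses of (b), and put $H=(F_{12}+F_{13})/2$. If $X$ is the side of a nontrivial 3-edge cut that avoids $o$, then $a_1\notin X$. So $G/X$ again satisfies the hypotheses, and Lemma~\ref{contract} applies. Hence we may assume that $G$ is irreducible. We may also assume $N>0$ and scale so that $\|(\nu,\rho)\|=1$. We show that $H\ge1$.

\claim{1} We may assume that $n\ge6$.

In $K_4$ we have $\{v_1,v_2\}=\{a_2,a_3\}$ and $\tau(v_1v_2)=\rho/\lambda$. The two Hamilton cycles through $oa_1$ give $H\ge S+\rho/\lambda$. The cycles $oa_1v_io$ and $oa_1v_iv_jo$ give $H\ge\sigma_i+\rho/(2\lambda)$. By Lemma~\ref{two}, $H\ge\nu+0.86\rho$, which by \eqref{large} suffices when $\nu\ge2/3$. Otherwise $\rho>0.42$. Lemma~\ref{local} gives $S\ge0.86\nu$, and so $H\ge0.86(\nu+\rho)+0.86\rho>1$.

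\medskip
The vertices $a_2,a_3,v_1,v_2$ are now distinct. For $l=2,3$, let $g'_l,k'_l,d'_l$ refer to $a_l$, entered along $oa_l$. Put
\[
T=\tfrac12(g'_2+d'_2+g'_3+d'_3),\qquad \mu=\|(\varphi(a_2),\varphi(a_3))\|,\qquad D=H-S,
\]
and define $\zeta\ge0$ by $\rho=\|(\mu,\zeta)\|$. Take $L,L',b,b'$ from Lemma~\ref{table}.

\claim{2} $H\ge M_1$ and $H\ge L'+\max\{0.982\rho,\ T+0.79\zeta\}$.

By Lemma~\ref{delete}, part (b) applies to $G_1$ and $G_2$. So $H\ge M_1\ge L'+0.982\rho$. Next, set $x(a_2,\cdot)$ and $x(a_3,\cdot)$ to zero. This replaces $\rho$ by $\zeta$ and leaves $L'$ unchanged. By Lemma~\ref{table}(ii), applying (a) to one of $G_1,G_2$ gives two cycles of average weight at least $L'+0.79\zeta$ in $G$. Both contain $a_2$ and $a_3$, so restoring the removed weights adds at least $T$ to the average.

\claim{3} We have
\begin{gather}
D\ge0.6\mu+0.843\zeta,\qquad D\ge0.725\mu+0.803\zeta,\qquad D\ge0.947\mu,\label{D1}\\
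D+T\ge1.725\mu+0.803\zeta,\qquad D+T\ge1.816\mu+0.535\zeta.\label{D2}
\end{gather}

Let $\{l,l'\}=\{2,3\}$. Root $G\ominus oa_{l'}$ at $a_1$, with $a_l$ as the first neighbour and $v_1,v_2$ as the other two. Remove the $\tau$-weights at $a_1$ and the $x$-weights at $v_1,v_2,a_l$. Of the two edges at $a_l$ other than $a_1a_l$, choose the one that had the larger $x(a_l,\cdot)$, and add $k'_l$ to its $\tau$-weight. On the edge replacing $a_{l'}$, let $\tau$ be $d'_{l'}$ plus the $\tau$-weights of the two merged edges.

Part (a) gives two cycles which, in $G$, contain $a_1oa_l$, $v_1$ and $v_2$. One uses $a_1v_1$ and the other uses $a_1v_2$. Therefore
\[
F_{1l}\ge S+g'_l+c\,\|(\lambda k'_l,\lambda d'_{l'},\zeta)\| .
\]
By H\"older's inequality, the last term is at least each of
\[
0.3k'_l+0.3d'_{l'}+0.8434\zeta\qquad\text{and}\qquad 0.3k'_l+0.45d'_{l'}+0.7629\zeta .
\]
Assume $\varphi(a_2)\ge\varphi(a_3)$, and put $U=\frac12\sum_l(g'_l+0.3k'_l+0.3d'_l)$ and $U'=U+0.075d'_2$. Averaging over $l$ gives the first two of the following inequalities, and Lemma~\ref{four} gives the third:
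\[
D\ge U+0.843\zeta,\qquad D\ge U'+0.803\zeta,\qquad D\ge T .
\]
The last two imply $D+T\ge\frac23U'+\frac43T+0.535\zeta$. By Lemma~\ref{local}, each expression below is at least $y_2\varphi(a_2)+y_3\varphi(a_3)$.
\[
\begin{array}{c|ccccc}
&U&U'&T&U'+T&\frac23U'+\frac43T\\\hline
y_2&0.6&0.725&0.947&1.725&1.816\\
y_3&0.6&0.6&0.947&1.6&1.7
\end{array}
\]
In each column $y_3\ge(2^r-1)y_2$, and convexity gives $\mu\le\varphi(a_2)+(2^r-1)\varphi(a_3)$. So each expression is at least $y_2\mu$, which proves Claim 3.

\claim{4} $H\ge S+0.78\rho$ and $H\ge b'\nu+0.911\rho$.

If $\rho=0$, this follows from Claims 2 and 3 and Lemma~\ref{table}(i). Otherwise put $t=\mu/\rho$, so that $\zeta/\rho=\psi(t)$. We get $D\ge0.78\rho$ from the second inequality of \eqref{D1} when $t\le0.85$, and from the third when $t\ge0.85$.

Let $K=D+\max\{0.982\rho,T+0.79\zeta\}$. By \eqref{D1} and \eqref{D2}, we have the following bounds.
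\[
\begin{array}{l|c|c}
\text{lower bound on }K/\rho&\text{range of }t&\text{values at the ends}\\\hline
0.982+0.6t+0.843\psi(t)&[0,0.25]&1.825,\ 1.827\\
0.982+0.725t+0.803\psi(t)&[0.25,0.55]&1.825,\ 1.822\\
1.725t+1.593\psi(t)&[0.55,0.8]&1.825,\ 1.825\\
1.816t+1.325\psi(t)&[0.8,0.9]&1.823,\ 1.839\\
0.982+0.947t&[0.9,1]&1.834,\ 1.929
\end{array}
\]
So Claim 2 gives $2H\ge S+L'+K\ge2b'\nu+1.822\rho$, proving Claim 4.

\case{1} $\nu\le0.2$ or $\nu\ge2/3$.

If $\nu\le0.2$, then $H\ge M_1\ge1$ by Lemma~\ref{table}(iii). If $\nu\ge2/3$, then Claim 4, Lemma~\ref{table}(iv), Lemma~\ref{two} and \eqref{large} give
\[
H\ge\max\{S,\sigma\}+0.78\rho\ge\nu+0.78\rho\ge1 .
\]

\case{2} $0.2\le\nu\le2/3$.

We have $H\ge M_1\ge b\nu+0.982\rho$ and $H\ge b'\nu+0.911\rho$. For either pair $(b,b')$, these bounds cover the whole range.
\[
\begin{array}{l|c|c}
\text{lower bound}&\text{range of }\nu&\text{values at the ends}\\\hline
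0.786\nu+0.982\rho&[0.2,0.35]&1.0068,\ 1.0007\\
0.937\nu+0.911\rho&[0.35,2/3]&1.0011,\ 1.0159\\\hline
0.803\nu+0.982\rho&[0.2,0.42]&1.0102,\ 1.0006\\
0.917\nu+0.911\rho&[0.42,2/3]&1.0005,\ 1.0026
\end{array}
\]
\end{proof}

\begin{lem}\label{partc}
If Theorem~\ref{tech} holds for all orders less than $n$, then part $(c)$ holds for order $n$.
\end{lem}
\begin{proof}
By Lemma~\ref{contract}, we may assume that $G$ is irreducible. Label the neighbours of $o$ so that $F_{23}$ is the largest of the three numbers $F_{ij}$. Put $H=(F_{12}+F_{13})/2$ and
\[
\Phi=\varphi(F_{12},F_{13},F_{23})=H+\delta\big(F_{23}-\max\{F_{12},F_{13}\}\big).
\]
Use the notation of Lemma~\ref{clean}, and let $t=g_0+\lambda k_0+\delta h_0$. We may assume $N>0$ and scale so that $\|(t,\zeta)\|=1$. It suffices to show that $\Phi\ge1$. Cleaning $a_1$ and applying Lemma~\ref{partb} gives
\begin{equation}\label{afterclean}
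H\ge g_0+\|(\lambda k_0,\zeta)\| .
\end{equation}

\case{1} $t\le2/3$.

On $[0,t]$, the derivative of $z\mapsto\|(z,\zeta)\|$ is at most $t^{p-1}<0.94<1/(1+\delta)$. Since $t-\lambda k_0\le(1+\delta)g_0$, we get $1\le\|(\lambda k_0,\zeta)\|+g_0\le H\le\Phi$.

\case{2} $t>2/3$.

The graph $G-\{o,a_1\}$ is connected, so each path $v_1a_1oa_l$ with $l\in\{2,3\}$ extends to a cycle (or is a triangle). Hence $F_{12},F_{13}\ge g_0+k_0$. Put $\Delta=H-g_0-k_0\ge0$. Then $\max\{F_{12},F_{13}\}\le g_0+k_0+2\Delta$.

The graph $G-oa_1$ is 2-connected, so it has a cycle through $o$ and $a_1$. Hence $F_{23}\ge P_1+P_2$. As also $F_{23}\ge g_0+k_0$, we have $F_{23}\ge g_0+k_0+h_0$. Therefore
\[
\Phi\ge H+\delta(h_0-2\Delta)=t+0.42k_0+0.89\Delta .
\]
By \eqref{afterclean} and H\"older's inequality, $k_0+\Delta\ge0.9(\lambda k_0+\zeta)$. So $0.9\zeta\le0.478k_0+\Delta$, which implies $0.78\zeta\le0.42k_0+0.89\Delta$. Thus $\Phi\ge t+0.78\zeta\ge1$ by \eqref{large}.
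\end{proof}

\section{Conclusion}

Theorem~\ref{tech} follows from Lemmas~\ref{parta}, \ref{partb} and \ref{partc} by induction on the order, since their hypothesis is vacuous for $n=4$.

To prove Theorem~\ref{main}(a), take the given vertex as the root $o$. Put $\tau=0$ and $x(v,e)=w(v)^r/2$ for $v\ne o$. Then $\varphi(v)=w(v)^r\le w(v)$ and $N=(w(G)-w(o))^r$. Since $\varphi$ is at most its largest argument, Theorem~\ref{tech}(c) gives a cycle $C$ through $o$ with
\[
w(C)\ge w(o)+(w(G)-w(o))^r\ge w(G)^r .
\]
Part (b) needs one more short induction.

\begin{lem}\label{edges}
Let $G$ be a rooted graph with $\tau=0$. For $v\ne o$, let $0\le s(v)\le\varphi(v)$, and suppose that every pair sum of $v$ is at least $s(v)/22$. Then
\begin{itemize}
\item[$(i)$] some cycle containing $a_1oa_2$ and $a_3$ has weight at least $\|s\|/40$, and
\item[$(ii)$] $F_{12}\ge\|s\|/22$.
\end{itemize}
\end{lem}
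\begin{proof}
We use induction on $|G|$. In $K_4$, a Hamilton cycle gives both statements.

Suppose that $X$ is the side of a nontrivial 3-edge cut that avoids $o$. Contract $X$ as in Lemma~\ref{contract}, and let $s$ at the new vertex be the norm of $s$ on $X$. The hypotheses persist, by Theorem~\ref{tech}(c) and by (ii) for $G_X$. This proves (ii), and also (i) if $a_3\notin X$. If $a_3\in X$, apply (i) to $G/X$ with zero weights at the contracted vertex. The cycle crosses the cut in the two edges other than $oa_3$. Apply (i) to $G_X$ with those two edges, and join the cycles.

Now let $G$ be irreducible with $|G|\ge6$. For (i), assume $s(v_1)\ge s(v_2)$, and apply (i) to $G\ominus a_1v_2$ with zero weights at $v_1$. The norm of $s$ drops by at most $s(a_1)+2^rs(v_1)$. In $G$ the cycle gains at least $(s(a_1)+s(v_1))/22$. This suffices, since $2^r<40/22$.

For (ii), put $y=s(a_1)+s(a_3)$, and let $z$ be the norm of the other entries of $s$. Suppose first that $z\le y/17$. Then
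\[
\|s\|\le\|(y,z)\|\le y+r\,17^{1-p}z\le y+0.55z .
\]
Applying (i) with zero weights at $a_1,a_3$ gives $F_{12}\ge y/22+z/40=(y+0.55z)/22$, as required. If $z>y/17$, apply Theorem~\ref{tech}(a) to $G\ominus oa_3$, rooted at $a_1$ with first neighbour $a_2$. This gives $F_{12}\ge cz\ge c\|s\|/18\ge\|s\|/22$.
\end{proof}

For Theorem~\ref{main}(b), subdivide $e$ by a vertex $o$ and $f$ by a vertex $a_3$, and add the edge $oa_3$. Since every 2-edge cut of $G$ separates $e$ from $f$, the new cubic graph is 3-edge-connected, and hence 3-connected. Put $s(v)=w(v)^r$ on $V(G)$, $s(a_3)=0$ and $x(v,\cdot)=s(v)/2$. The cycle given by Lemma~\ref{edges}(i) contains $o$ and $a_3$ but not the edge $oa_3$. It therefore corresponds to a cycle $C$ of $G$ through $e$ and $f$ with $w(C)\ge w(G)^r/40$. \qed

\medskip
The new exponent carries over to Eulerian subgraphs.

\begin{coro}
Let $G$ be a 3-edge-connected graph with non-negative integer vertex weights $w$, and let $e,f$ be distinct edges. Then $G$ has a connected Eulerian subgraph $G'$ containing $e,f$ with $w(G')\ge w(G)^{25/29}/40$.
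\end{coro}
\begin{proof}
The proof of \cite[Corollary 5.1]{lyz} expands each vertex of degree at least 4 into a cycle in such a way that the resulting cubic graph is 3-edge-connected. Put the weight of each expanded vertex on one vertex of its cycle, apply Theorem~\ref{main}(b), and contract these cycles again.
\end{proof}

For an exponent above $\log_54$, the constant in Theorem~\ref{main}(b) cannot be 1. Let $uv$ be an edge of the Petersen graph, and let $e,f$ be the other edges at $u$. Give weight 1 to $v$ and to the four vertices adjacent to neither $u$ nor $v$, and weight 0 to the rest. Deleting $uv$ and the four other neighbours of $u$ and $v$ leaves four components. A cycle of weight 5 through $e,f$ would meet all four components, so it would use all four deleted vertices and be Hamiltonian. Thus every cycle through $e,f$ has weight at most 4.

We have not determined the best exponent for the circumference. It lies between $25/29$ and the bound $\log_98$ of \cite{bondy}, and the value $25/29$ reflects only our estimates. We also leave open whether two adjacent edges of a 3-connected cubic graph always lie on a cycle of weight at least $w(G)^{\log_54}$, with constant 1.

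\begin{thebibliography}{9}
\bibitem{barnette} D. Barnette, Trees in polyhedral graphs, \emph{Canad. J. Math.} 18 (1966), 731--736.
\bibitem{bilinski} M. Bilinski, B. Jackson, J. Ma and X. Yu, Circumference of 3-connected claw-free graphs and large Eulerian subgraphs of 3-edge-connected graphs, \emph{J. Combin. Theory Ser. B} 101 (2011), 214--236.
\bibitem{bondy} J. A. Bondy and M. Simonovits, Longest cycles in 3-connected 3-regular graphs, \emph{Canad. J. Math.} 32 (1980), 987--992.
\bibitem{jackson} B. Jackson, Longest cycles in 3-connected cubic graphs, \emph{J. Combin. Theory Ser. B} 41 (1986), 17--26.
\bibitem{lyz} Q. Liu, X. Yu and Z. Zhang, Circumference of 3-connected cubic graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 134--159; arXiv:1708.08865.
\bibitem{tutte} W. T. Tutte, On Hamiltonian circuits, \emph{J. London Math. Soc.} 21 (1946), 98--101.
\end{thebibliography}
\end{document}
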